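\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\e}{\text{--}}

\begin{document}

\title{The Number of Events in a Sphere Eversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic eversion of the 2-sphere in $\R^3$ passes through finitely many events: tangencies, births and deaths of pairs of triple points, and quadruple points. Morin's eversion has 14 events and never more than four triple points. We prove that 14 is the minimum among all eversions with never more than four triple points, and that every eversion has at least 12 events. We also show that a closed hypersurface of any dimension cannot be turned inside out without a tangency at which the two normals agree.
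\end{abstract}

\maketitle

\section{Introduction}

Order one invariants of surfaces in $\R^3$ were studied by Goryunov \cite{G} and Nowik \cite{o}. By \cite{h}, \cite{n}, all finite order invariants of immersions are functions of them. These invariants restrict what can happen during a regular homotopy, and in particular during one of the eversions of the sphere discovered by Smale \cite{Sm}. A generic eversion has an odd number of quadruple points \cite{MB} and an odd number of tangencies \cite{f}, and it follows that it has at least 8 events. The shortest eversion known to us is Morin's, with 14 events: nine tangencies, four births or deaths of pairs of triple points, and one quadruple point. See \cite{MP}, \cite{Su} and Morin's appendix to \cite{A}. It is often described as minimal, but we know of no proof, and of no lower bound better than 8.

In the present work we show that a generic eversion which never has more than four triple points has at least 14 events. Four is the least number possible, since a quadruple point resolves into four triple points, and it is the number in Morin's eversion. For arbitrary eversions we prove the lower bound 12. An eversion with 12 events would have to consist of five tangencies, six births or deaths of pairs of triple points and one quadruple point, with six triple points present at some time. We have not excluded this one possibility, so without the restriction on triple points we show only that the minimum is 12 or 14.

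We also obtain a companion to the theorem of Max and Banchoff which parity does not detect. Every eversion has a \emph{direct} tangency, one at which the normals of the two sheets agree, although the number of such tangencies is even. The existence statement holds in all dimensions, so it applies to eversions of $S^6$ too.

The result on direct tangencies (Section \ref{tan}) uses the Legendrian lift, as in Arnold's theory of plane curves \cite{Ar}, and the sheaf quantization of \cite{GKS}. The device of following a sheaf and its cohomology along an isotopy of conormals is taken from Shende \cite{Sh}. The rest of the paper studies the double curves as a graph in the sphere. For immersions without triple points, the preimage of the double curves has been used by Seidel \cite{Se}. We bound the number of tangencies needed to remove triple points (Section \ref{dia}), classify the immersed spheres with a quadruple point and no further triple point (Section \ref{qua}), and apply the bound to each of them (Section \ref{rem}). The finite checks involved are hand computations with permutations of twelve symbols, and we list their data.

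\section{Tangencies}\label{tan}

Let $F$ be the oriented 2-sphere. As in \cite{n}, the events of a generic regular homotopy of $F$ in $\R^3$ are of four types: an elliptic tangency $E$, a hyperbolic tangency $H$, the birth or death $T$ of two triple points, and a quadruple point $Q$. We denote by $n_P,n_T,n_Q$ the numbers of tangencies, of $T$ events and of $Q$ events.

An immersion $i:F\to\R^3$ has a unit normal field. The \emph{degree} is the locally constant function on $\R^3-i(F)$ which vanishes near infinity and increases by 1 when a sheet is crossed in the direction of its normal. The \emph{level} of a point of a sheet, of a double curve, or of a triple point, is the mean of the degrees of the 2, 4 or 8 local regions around it. A tangency is \emph{direct} if the two normals agree, and \emph{inverse} otherwise. At an inverse tangency the two sheets have equal levels, and at a direct one their levels differ by 1.

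\begin{thm}\label{direct}
Let $N$ be a closed connected $n$-manifold, $n\geq 1$, and let $H_t:N\to\R^{n+1}$ be a regular homotopy between two embeddings, with continuous unit normal field $\nu_t$. Assume $\nu_0$ points into the compact region $X_0$ bounded by $H_0(N)$, and $\nu_1$ points out of the compact region $X_1$ bounded by $H_1(N)$. Then there are $t$ and $x\neq y$ with $H_t(x)=H_t(y)$ and $\nu_t(x)=\nu_t(y)$.
\end{thm}

\begin{proof}
Suppose not. We may take $H_t$ smooth in $t$, defined on $I=(-1,2)$, and stationary outside $[0,1]$. Then $(H_t,\nu_t)$ is a Legendrian isotopy in the cosphere bundle of $\R^{n+1}$, and it extends to a compactly supported contact isotopy. Let $\Lambda$ be the positive conormal bundle of the immersed hypersurface $(x,t)\mapsto(H_t(x),t)$. It is a connected embedded conic Lagrangian in $T^*(\R^{n+1}\times I)$ minus the zero section.

Let $k=\Z/2$. The microsupport of $k_{X_0}$ off the zero section is the inward conormal of $\partial X_0$. By \cite[Theorem 3.7, Proposition 3.12]{GKS}, $k_{X_0}$ extends to a complex of sheaves $\FF$ on $\R^{n+1}\times I$ whose microsupport off the zero section lies in $\Lambda$. Outside a large ball $\FF$ is locally constant, hence zero. No covector in $\Lambda$ is a multiple of $dt$, so the direct image of $\FF$ on $I$ is locally constant \cite[Proposition 5.4.4]{KS}. Writing $\FF_1$ for the restriction to $t=1$, we get $H^0(\R^{n+1};\FF_1)=H^0(X_0;k)=k$.

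Near a point $p\in\Lambda$ over $z$, the set $\Lambda$ is the conormal of a single sheet $\{\phi=0\}$, with $p=d\phi$. By \cite[Proposition 6.6.1]{KS}, $\FF$ is microlocally isomorphic near $p$ to a constant complex on that sheet. So the isomorphism class of $V=(R\Gamma_{\phi\geq0}\FF)_z$ is locally constant on $\Lambda$, and hence constant. For $t<0$ we have $V=k$.

For $t>1$ the microsupport consists of outward covectors. So the stalk at a point of $\partial X_1$ equals the stalk outside, which is zero. Thus $\FF_1$ is the extension by zero of a locally constant complex $W$ on the interior of $X_1$, and $V=W[-1]$. It follows that $W=k[1]$, and
$$H^0(\R^{n+1};\FF_1)=H^1_c(\operatorname{int}X_1;k)=H_n(X_1;k).$$
This group is zero by Alexander duality, since the complement of $X_1$ is connected. This is a contradiction.
\end{proof}

\begin{cor}\label{five}
In a generic eversion of $F$, $n_Q$ is odd, $n_T$ is even and at least 4, and $n_P$ is odd and at least 5.
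\end{cor}

\begin{proof}
$n_Q$ is odd by \cite{MB}. Next to a quadruple point there are at least four triple points, which gives the claim on $n_T$. By \cite[Section 4 and Proposition 7.1]{f}, the number of direct tangencies is even and $n_P\equiv n_Q \bmod 2$. So there are at least two direct tangencies, and the number of inverse ones is odd. All sheets of an embedded sphere have the same level, so the first and last events are inverse tangencies. Hence there are at least three of these.
\end{proof}

\section{Diagrams}\label{dia}

Let $i:F\to\R^3$ be a stable immersion. A double curve without triple points is called a \emph{ring}. The other double curves are cut by the triple points into \emph{edges}. Three lines of double points pass through a triple point $p$, and we call them its \emph{axes}. Each axis $h$ is directed by the normal of the sheet transverse to it. It thus consists of two half-edges $h^+,h^-$, whose levels are that of $p$ plus and minus $\frac12$. The orientation of $\R^3$ orders the three axes cyclically, which defines a permutation $\sigma$ of the set of all axes.

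The \emph{diagram} $\G$ of $i$ consists of the triple points with their levels, $\sigma$, and the matching of half-edges given by the edges. Rings are not part of it. Let $\kappa(\G)$ be the number of double curves formed by its edges. Every edge has two \emph{lifts} in $F$, and the lifts form a 4-valent graph $\tG\subseteq F$. Since an edge respects normals and orientation, $\G$ determines $\tG$ together with the boundary cycles of its faces. Two lifts are \emph{cofacial} if they bound a common face. Lifts in the same component of $\tG$ are cofacial only if they lie on a common boundary cycle.

Suppose all $N$ triple points have the same level. The edges then give two matchings $\iota_+,\iota_-$ of the axes. Together with $\sigma$ these are two cubic ribbon graphs, the \emph{top} and \emph{bottom} graphs. We write $h^\pm$ also for the lift which leaves the half-edge $h^\pm$ in the sheet transverse to $\sigma^{-1}h$. So the lifts of an edge are $h^\pm$ and $(\iota_\pm h)^\pm$. Put $\varphi_\pm=\sigma^{-1}\iota_\pm$. There are faces at three levels:
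\begin{itemize}
\item the boundary cycles of the \emph{upper} faces are the cycles of $\varphi_+$;
\item those of the \emph{lower} faces are the cycles of $\varphi_-$;
\item along a \emph{middle} face the signs alternate, the $+$ lifts forming a cycle of $\varphi_-\varphi_+$ and the $-$ lifts a cycle of $\varphi_+\varphi_-$.
\end{itemize}
If $c$ denotes the number of cycles and $\tG$ has $k$ components, then planarity of $\tG$ says
\begin{equation}\label{euler}
c(\varphi_+)+c(\varphi_-)+c(\varphi_+\varphi_-)=3N+2k.
\end{equation}

An $H$ event takes place along a disc in the complement of $i(F)$. The boundary of this disc consists of two disjoint arcs in faces, and the event performs a saddle along each arc. If the disc meets two different edges, we call the event a \emph{swap}. In the notation above, the swap $(h,g)^\pm$ replaces the edges $h\e h'$, $g\e g'$ by $h\e g'$, $g\e h'$. One arc joins $h$ to $g$ and the other joins $h'$ to $g'$, so both pairs must be cofacial. Each saddle merges the two faces lying across the ends of its arc. A tangency which is not a swap leaves $\G$ unchanged, and changes the number of rings by at most 1. The total number of double curves changes only at tangencies, and by at most 1.

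A \emph{theta} in $\G$ consists of three edges joining two triple points $p,q$ of equal level, one on each axis, which match the axes of $p$ and $q$ by a bijection reversing the cyclic order. The lifts of a theta form three bigons. A $T$ event removing $p,q$, which we call a \emph{cancellation}, requires a theta whose bigons bound discs. It \emph{contracts} the theta: it deletes $p$, $q$ and the three edges, and joins the remaining half-edges of $p$ and $q$ according to the bijection. Closed curves so formed are \emph{released} rings. The contraction of any theta is again planar, since it only removes bigons from $\tG$. Lifts on one boundary cycle remain on one boundary cycle, unless they are separated into different components.

\begin{dfn}
A \emph{monotone} homotopy is a generic regular homotopy to an embedding, with no $Q$ events and no births of triple points. Let $s$ be its number of swaps and $d$ its number of released rings. We denote by $\ell(\G)$ the least value of $s+d$ over all monotone homotopies from immersions with diagram $\G$.
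\end{dfn}

Clearly $\ell\geq\kappa$. Every ring must eventually be removed. So if a monotone homotopy starts with $r$ rings, and $r'$ of its tangencies create rings, then
\begin{equation}\label{count}
n_P\geq s+d+r+2r'.
\end{equation}

A \emph{plan} for $\G$ consists of an ordered partition of the triple points into pairs of equal level, an order reversing bijection between the axes of each pair, and a sign for each two matched axes. For matched axes $h,g$ we draw two \emph{links}, $h^+g^+$ and $h^-g^-$. The one with the chosen sign is called \emph{inner}. Edges and links together form disjoint cycles. For a given cycle, consider the last pair that has links in it. The \emph{weight} of the cycle is $-1$ if all links of that pair in the cycle are inner, and $+1$ otherwise. The \emph{value} of the plan is $3N/2$ plus the sum of the weights. Let $m(\G)$ be the least value of a plan.

\begin{lemma}\label{plan}
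A swap changes the value of any plan by at most 1, and $\ell\geq m$.
\end{lemma}

\begin{proof}
A swap merges two cycles, splits one, or reconnects one cycle to itself. The weight of a merged cycle equals one of the two old weights, which gives the first claim. The cancellations of a monotone homotopy define a plan, whose inner links are the edges of the thetas. At the next cancellation, $3N/2$ drops by 3 and three cycles of weight $-1$ disappear. The other cycles having links only from this pair have weight $+1$, and they become the released rings. All remaining weights are unchanged. The final value is 0, so the initial value is at most $s+d$.
\end{proof}

We write $[h:g]$ for a first pair whose bijection takes $h$ to $g$. Joining half-edges along all six of its links gives a diagram $Y$, possibly non-planar. Let $v$ be 3 plus the sum of the weights of the cycles having links only from the first pair. Then $m(\G)$ is the minimum of $v+m(Y)$. This is how we compute $m$.

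For $N=2$, each of the top and bottom graphs is a theta, a \emph{twisted theta} (three edges preserving the cyclic order), or a \emph{dumbbell} (two loops joined by a \emph{bar}).

\begin{lemma}\label{two}
Let $N=2$.
\begin{enumerate}
\item If $\G$ contains a theta then $m=\kappa$, and otherwise $m\geq2$.
\item If $\G$ is planar and contains no theta, then it is a pair of dumbbells whose bars use different axes at both vertices. If the two bars belong to one order reversing bijection then $m=3$. Otherwise $m=2$ and $\ell\geq4$, and we call the pair \emph{skew}.
\item If a swap of two edges with cofacial lifts turns a planar pair of dumbbells into a diagram containing a theta, then this diagram has $\kappa=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some cycle has weight $+1$, so $m\leq 1$ requires three cycles of weight $-1$, that is, a theta. The remaining values of $m$ are read off from the three bijections. The description of the planar diagrams follows from (\ref{euler}).

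Name the axes $u_j,v_j$, $j\in\Z/3$, and let the top bar be $u_0\e v_0$. Then $\varphi_+=(u_0v_2v_0u_2)(u_1)(v_1)$. In the skew case we may take the bottom bar to be $u_1\e v_1$, and then $\varphi_-\varphi_+=(u_0v_2v_1)(u_1v_0u_2)$. So $u_1^+$ is cofacial with neither lift of the other top loop. The only possible top swaps are $(u_0,u_2)^+$ and $(v_0,v_2)^+$, and they give pairs of dumbbells with $m=3$. The same holds for the bottom graph, so $\ell\geq4$.

A swap can create a theta only by joining the two loops of one dumbbell, so the pair is not skew. The new theta then has an edge parallel to the other bar, and $\kappa=2$.
\end{proof}

\begin{lemma}\label{dumb}
Let $N=4$, and suppose $\G$ contains a theta $\theta$ whose contraction $Y$ is a pair of dumbbells. Then $\ell(\G)\geq3$.
\end{lemma}

\begin{proof}
Two thetas with a common vertex have isomorphic contractions, and of two thetas with no common vertex, each survives the contraction of the other. So every theta of $\G$ contracts to $Y$.

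Suppose $s+d\leq2$. Since $d\geq1$, Lemma \ref{two} shows that there is exactly one swap and that it precedes the cancellations. It gives a diagram $\G'$ with $\kappa=1$, containing a theta $\theta'$ whose contraction $Y'$ contains a theta. If some theta of $\G$ survives in $\G'$, its contraction in $\G'$ contains a theta and arises from $Y$ by a swap with cofacial lifts. This contradicts Lemma \ref{two}(3).

So the swap involves an edge $e$ of $\theta$, and $\theta'$ contains one of the two new edges. Let $p,q$ be the vertices of $\theta$. If $\theta'$ also joins $p$ to $q$, then its bijection differs from that of $\theta$, and $\G'$ has at least five edges with both ends in $\{p,q\}$. At most two edges leave this set, so $Y'=Y$, a contradiction.

Otherwise $\theta'$ joins $q$, say, to a third vertex $w$. It consists of a new edge on the axis of $e$, and the two edges which leave $q$ opposite to the other edges of $\theta$. Let $e_1$ be the edge leaving $q$ opposite to $e$, and $e_2$ the edge leaving $w$ opposite to the new edge. Identify $w$ in $Y$ with $p$ in $Y'$. Then $Y'$ is either $Y$, or is obtained from $Y$ by swapping the edges containing $e_1$ and $e_2$. Each of the two old edges of $\theta'$ has a lift which lies on a boundary cycle between a lift of $e_1$ and a lift of $e_2$. So the lifts are cofacial, again contradicting Lemma \ref{two}(3).
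\end{proof}

\section{Quadruple points}\label{qua}

In this section we consider a quadruple point with no other triple point present. As a local model we take the four sheets $x_i=0$ in the hyperplane $x_1+\dots+x_4=\lambda$ of $\R^4$. Put $\epsilon_i=1$ if the normal of sheet $i$ points to $x_i>0$, and $\epsilon_i=-1$ otherwise. Twelve rays of double points leave the quadruple point. The ray $ij$ is the one on which $x_i>0>x_j$. Relative to the quadruple point, its level is $(\epsilon_i-\epsilon_j)/2$.

The double curves match the rays by a level preserving matching $\iota$. For $\lambda>0$ there is a tetrahedron with vertices $p_1,\dots,p_4$, and the ray $ij$ starts at $p_i$. We denote its axis by $ij$ as well. Let $\tau(ij)=ji$ and $\iota^*=\tau\iota\tau$. The map $x\mapsto-x$, combined with reversing the orientation of $F$, shows that the side $\lambda<0$ for $\iota$ is equivalent to the side $\lambda>0$ for $\iota^*$.

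\begin{prop}\label{mixed}
Suppose the $\epsilon_i$ are not all equal. Then there are at least three double curves, and any monotone homotopies from the two sides have together at least 8 tangencies.
\end{prop}

\begin{proof}
If one sign differs from the other three, exactly three rays have level 1, and they cannot be matched. So we may take $\epsilon=(1,1,-1,-1)$. At $\lambda=0$ the lifts form a graph with four vertices, one in each sheet. The cyclic orders at sheets $1,2,3,4$ are
$$(34\;32\;42\;43\;23\;24),\quad(43\;41\;31\;34\;14\;13),$$
$$(14\;12\;42\;41\;21\;24),\quad(12\;13\;23\;21\;31\;32).$$
If $ijkl$ and $i'j'k'l'$ are even permutations and $\iota(ij)=i'j'$, then sheet $k$ continues as $l'$, and $l$ as $k'$. Planarity requires $8+2k_0$ boundary cycles, where $k_0$ is the number of components.

The boundary cycles of positive level number 4 if $\iota(12)\neq21$. If $\iota(12)=21$, they number 2 when $\iota(13)=24$ and 6 otherwise. The same holds for negative levels, with $\iota(31)=42$ in place of $\iota(13)=24$. This leaves four matchings, all with 12 boundary cycles. Two of them have $k_0=3$ and are not planar. The other two are
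$$\iota_0=\{12\e21,\ 34\e43,\ 13\e14,\ 23\e24,\ 31\e32,\ 41\e42\}$$
and $\iota_0^*$. Both have $\kappa=3$. So it suffices to show that the side $\lambda>0$ of $\iota_0$ needs 5 tangencies.

On this side the edges of level 1 form a dumbbell on $p_1,p_2$, and those of level $-1$ form a dumbbell on $p_3,p_4$. By symmetry we may assume that $p_1,p_2$ are cancelled first. The bijection $[12:21]$ has $v\geq2$ and $m(Y)=3$. For the other two bijections $v\geq2$, and $Y$ consists of a twisted theta and a dumbbell, with $m(Y)=2$. In a plan of value 4, the inner links of the first pair have level 1 and those of the second have level 0.

So if there are only 4 tangencies, then there are no rings at the start, and three tangencies are swaps, each lowering the value. Two of them are at level 1 and one is at level 0, and both loops of level 1 take part in them.

The graph $\tG$ has two components, joined by one annular face, which is not a face of the tetrahedron. The component in sheets 1 and 2 has two monogons, bounded by lifts $l_1,l_2$ of these two loops. The face $A_j$ outside $l_j$ is bounded by $l_j$ and by lifts of $p_jp_3$, $p_jp_4$ and $34\e43$, which have level 0. So $l_j$ can take part in a swap only if its monogon or $A_j$ belongs to the annulus, or if the swap at level 0 merges $A_j$ with another face.

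The latter needs an arc in a face of level $-\frac12$. In this component there are three such faces. Two are faces of the tetrahedron, and the level 0 sides of each border a single $A_j$. The level 0 sides of the third are the two lifts of $34\e43$. So this third face must belong to the annulus. Even then only one $A_j$ is merged, since no face of level $-\frac12$ in the other component is bounded by both lifts of one edge. In all cases one of $l_1,l_2$ cannot take part in a swap, a contradiction.
\end{proof}

From now on all $\epsilon_i=1$, which we may arrange by reversing the orientation of $F$. The diagram $\G(\iota)$ of the side $\lambda>0$ has $\iota_+=\tau$ and $\iota_-=\iota$, with
\begin{align*}
\sigma&=(12\;13\;14)(21\;24\;23)(31\;32\;34)(41\;43\;42),\\
\varphi_+&=(12\;23\;31)(13\;34\;41)(14\;42\;21)(24\;43\;32).
\end{align*}
The other side has diagram $\G(\iota^*)$, up to the symmetry above. We identify matchings which differ by a permutation of $1,2,3,4$, the odd permutations corresponding to reflections of $\R^3$.

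To list the possible $\iota$, we name twelve matchings of the \emph{first block} $\{21,31,41,12,32,42\}$ of rays. Three are given in full:
$$\theta_0=\{21\e12,31\e32,41\e42\},\quad\theta_1=\{21\e42,31\e12,41\e32\},$$
$$\theta_2=\{21\e32,31\e42,41\e12\}.$$
Each of the other nine has one edge from $\{21,31,41\}$ to $\{12,32,42\}$, and matches the remaining two rays of each triple with each other. This edge is shown in the table, whose other rows are explained below.
$$\begin{array}{c|cccccc}
&\theta_0&\theta_1,\theta_2&A&C_1&C_2&D_1,\ D_2\\\hline
\text{edge}&&&21\e12&31\e32&41\e42&31\e42,\ 41\e32\\
z&2&0&1&1&1&0\\
\pi&(12)&(1423)&(12)(34)&(124)&(132)&(1324)
\end{array}$$
$$\begin{array}{c|cccc}
&B_1&B_2&B_3&B_4\\\hline
\text{edge}&21\e32&21\e42&31\e12&41\e12\\
z&0&0&0&0\\
\pi&(1234)&(1342)&(1243)&(1432)
\end{array}$$
Let $\rho=(13)(24)$. We write $XX'$ for the matching which is $X$ on the first block and $\rho(X')$ on the other six rays. We abbreviate
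$$BB=B_3B_3,\quad AB=AB_3,\quad DD=D_1D_1,\quad DD'=D_1D_2,\quad CD=C_1D_1,$$
$$CC=C_1C_1,\quad\theta D=\theta_0D_1,\quad\theta C=\theta_0C_1,\quad\theta\theta=\theta_0\theta_1.$$
Note that $AA^*=\theta_0\theta_0=\iota_0$.

\begin{prop}\label{list}
If $\G(\iota)$ is the diagram of an immersion $F\to\R^3$, then $\iota$ or $\iota^*$ is one of
$$BB,\ AB,\ DD,\ AA,\ CD,\ CC,\ \theta D,\ \theta C,\ DD',\ \theta\theta.$$
\end{prop}

\begin{proof}
Let $\sigma'=\tau\sigma\tau$. Then $\varphi_+\varphi_-=\sigma'\iota$, so (\ref{euler}) reads $c(\sigma\iota)+c(\sigma'\iota)=8+2k$. Each summand is the number of faces of a cubic ribbon graph with four vertices. It is therefore even and at most 6, with equality only for two planar components. Passing to $\iota^*$ exchanges the summands. So we may assume $c(\sigma'\iota)=6$, and after relabeling, $\iota=XX'$ for two of our twelve matchings.

Follow the cycles of $\sigma\iota$ through the first block. They enter at $12,21,31,42$, and leave after an application of $\iota$ ends at $12,21,32,41$. Numbering both lists from 1 to 4 gives the permutation $\pi$ in the table, and $z$ is the number of cycles contained in the block. Then
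$$c(\sigma\iota)=z+z'+c(\pi\rho\pi'\rho).$$
Up to symmetry, this number is at least 4 for the ten matchings in the statement, for $AA^*$, and for
$$\theta_0B_3,\quad AC_1,\quad C_1B_3,\quad\theta_0A,\quad\theta_1\theta_1,\quad\theta_1\theta_2.$$
For the first three of these it equals 4, but the lifts in one sheet form a separate component, so $k\geq2$. For $\theta_0A$ it equals 6, but $k=3$. So these four are not planar.

For the last two, $\tG$ is connected. We compute $H_1$ of the image of $F$, collapsing the tetrahedron. Rings contribute only free summands, since their lifts bound discs in the faces. The middle faces identify the three edges of the first block with one class $x$, and those of the second with a class $y$. The lower faces then give $x+y=2x-2y=0$ for $\theta_1\theta_1$, and $x+2y=2x-y=0$ for $\theta_1\theta_2$. So $H_1$ has torsion $\Z/4$ or $\Z/5$. By Alexander duality this is impossible for a compact polyhedron in $\R^3$.
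\end{proof}

We define a function $f$ on these matchings by
$$\begin{array}{c|c|c|c}
f=1&f=2&f=3&f=4\\\hline
BB&AB,\ DD,\ \theta\theta^*&AA,\ CD&CC,\ \theta D,\ \theta C,\ DD'
\end{array}$$
and by the rule $f(\iota)+f(\iota^*)=8$. A swap in $\G(\iota)$ is \emph{outer} if it changes $\iota$, and \emph{internal} if it changes the edges of the tetrahedron.

\begin{lemma}\label{lip}
An outer swap changes $f$ by at most 1.
\end{lemma}

\begin{proof}
The same outer swaps are possible on the two sides of the quadruple point, so it is enough to treat one of $\iota,\iota^*$. Omitting fixed points, the cycles of $\varphi_-$ and of $\varphi_+\varphi_-$ are, respectively:
$$\begin{array}{c|l}
BB&(31\;14\;21\;42)(32\;43\;24\;13)(12\;34)(41\;23);\\
&(31\;42\;12\;41)(13\;24\;34\;23)\\\hline
AB&(12\;23\;41\;34)(32\;43\;24\;13)(21\;14)(31\;42);\\
&(21\;42\;12\;31)(13\;24\;34\;23)\\\hline
DD&(31\;43\;24\;12)(42\;34\;13\;21)(41\;23)(32\;14);\\
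&(31\;32\;42\;41)(13\;14\;24\;23)\\\hline
\theta\theta&(21\;14\;24\;41\;43)(12\;23\;13\;32\;34);\\
&(21\;42)(12\;31)(32\;41)(43\;14)(24\;13)(34\;23)
\end{array}$$
So the possible outer swaps are the following.
\begin{itemize}
\item In $BB$: $(31,21)$ and $(13,43)$ give $AB$, and $(42,14)$ gives $\theta\theta^*$.
\item In $AB$: $(12,41)$ gives $BB$, and $(13,43)$ gives $AA$.
\item In $DD$: $(31,41)$, $(31,12)$, $(13,23)$, $(13,34)$ give $CD$, and $(31,24)$ gives $AA$.
\item In $\theta\theta$: $(21,14)$ gives $BB^*$.
\end{itemize}
It remains to see that $AA$ and $CD$ are not adjacent to a matching with $f\geq5$. Their bottom graphs have at most one loop, and a swap creates at most two loops. Every matching with $f\geq5$ other than $\theta\theta$ has four.
\end{proof}

\section{Removing the triple points}\label{rem}

We first list the possible internal swaps. They are found from $\varphi_+$ and the following cycles of $\varphi_-\varphi_+$, fixed points again omitted. Two arcs in one disc face are not allowed to cross.
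$$\begin{array}{c|l|l}
CC&(12\;41\;13\;21)(23\;31\;43\;34)&(31,12),(21,14),\\
&&(13,34),(43,32)\\
\theta D&(12\;41\;21\;32)(23\;31)(34\;43)(14\;42)&(12,23),(21,14)\\
\theta C&(12\;41\;13\;21)(23\;31)(34\;43)(14\;42)&(31,12),(21,14)\\
DD'&(12\;13\;21\;24)(23\;43\;14\;34)&(31,12),(42,21),\\
&&(34,41),(43,32)\\
CC^*&(23\;42\;21\;14\;41\;24\;43\;32)(13\;31)&(12,23),(34,41),(14,42),\\
&&(32,24),(14,23)\\
DD'^*&(12\;23\;32)(31\;13\;34)(41\;21\;14)(42\;24\;43)&\text{none}\\
CD^*&(34\;41\;24\;42\;21\;14)(23\;43\;32)(13\;31)&(24,43),(14,42)\\
DD^*&(12\;23\;43\;32)(21\;14\;34\;41)(13\;31)(24\;42)&(12,43)\\
AB^*&(23\;41\;13\;31)(34\;43\;32\;24)(12\;21)(14\;42)&\text{none}\\
BB^*&(12\;21\;14\;42)(34\;43\;32\;24)(23\;41)(13\;31)&\text{none}\\
\theta\theta&(12\;13)(23\;31)(34\;43)(41\;32)(14\;42)(21\;24)&\text{none}
\end{array}$$
For $AA^*$ the cycles are $(12\;21)(23\;31)(14\;42)$ in one component of $\tG$, and $(34\;43)(41\;13)(32\;24)$ in the other. Suppose the annular face is not an upper face. Then up to symmetry the only internal swaps are $(12,43)$ and $(12,41)$. We name the resulting diagrams:
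$$\begin{array}{c|ccccc}
&\G_1&\G_2&\G_3&\G_4&\G_5\\\hline
\text{from}&AA^*&DD^*&AA^*&CD^*&CD^*\\
\text{by}&(12,43)&(12,43)&(12,41)&(24,43)&(14,42)
\end{array}$$

We need $m$ for several diagrams whose bottom graph is two dumbbells. For these, the bottom graph of $Y$ is always a dumbbell. The bottom cycles which contribute to $v$ are as follows.
\begin{itemize}
\item If the first pair is the vertex set of a dumbbell, they are cycles with one and two links when the bijection matches the axes of the bars, and otherwise one cycle with three links.
\item For any other first pair, there is one cycle with two links when the bijection matches the axes of the bars, and otherwise none.
\end{itemize}
Furthermore $m(Y)=1$ only if the top graph of $Y$ is a theta with no edge parallel to the bottom bar.

If the top graph is the tetrahedron, then $v\geq1$ and $Y$ contains no theta, so $m\geq3$. Running through the 18 first pairs with bijections gives $m(AA^*)=4$, $m(\G_2)=3$, and $m=3$ for the following diagrams. We list the ways in which a plan of value 3 can begin.
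$$\begin{array}{c|l}
CC^*&[13:31]\\
\G_3&[24:42],\ [13:31],\ [12:34],\ [12:43]\\
\G_4&[23:32],\ [14:41],\ [13:42],\ [31:42]\\
\G_5&[12:21],\ [13:31],\ [13:42],\ [31:42]
\end{array}$$
By Lemma \ref{plan}, a swap lowers $m$ only if it lowers the value of one of these plans.

\begin{prop}\label{weak}
$\ell(\G(\iota))\geq\min(f(\iota),4)$, and $\ell(\G(\iota))\geq f(\iota)-2$.
\end{prop}

\begin{proof}
For $f\leq3$ we have $\kappa=f$, except for $CD$. That diagram has a theta on $p_2,p_4$ which contracts to a pair of dumbbells, so Lemma \ref{dumb} applies.

Let $f\geq4$. An outer swap leads to $f\geq3$, and so to $\ell\geq3$. Only $CC$, $\theta D^*$ and $\theta C^*$ contain thetas. The contraction is a skew pair of dumbbells for $CC$. For the other two it is a pair of dumbbells and releases a ring. So a homotopy beginning with a cancellation has $s+d\geq4$. It remains to show that every internal swap leads to $\ell\geq3$.

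For $CC$, $\theta D$, $\theta C$, $DD'$, each listed swap has the form $(ij,jk)$, where $\iota$ contains $il\e kl$. It creates the edge $ij\e kj$, and so a theta on $p_i,p_k$. Both graphs of the contraction have a loop, and Lemma \ref{dumb} applies.

For $\theta D^*$ and $\theta C^*$, the theta on $p_1,p_2$ in the bottom graph survives an internal swap. Either its contraction is still a pair of dumbbells, or by Lemma \ref{two}(3) it has $\kappa=2$ and the ring is still released. In the second case $\kappa=3$ before the contraction.

For $CC^*$, none of the five swaps lowers the value of a plan of value 3. For $AA^*$ we have $m=4$. The swaps in $CD^*$ and $DD^*$ give $\G_4,\G_5,\G_2$, which have $m=3$.

This proves the first inequality. The second follows from it except for $BB^*$, whose swaps all lead to $f=6$.
\end{proof}

The diagrams alone do not give $\ell\geq f$. To obtain this bound we must also use the faces which are not discs, and the region inside the tetrahedron.

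\begin{prop}\label{strong}
Let $i$ be the resolution of a quadruple point, with diagram $\G(\iota)$ and no rings. Then every monotone homotopy from $i$ has at least $f(\iota)$ tangencies.
\end{prop}

\begin{proof}
By (\ref{count}) and Proposition \ref{weak}, we may assume that $f(\iota)\geq5$ and that no tangency creates a ring. Follow the homotopy until the first time that $f=4$, or an internal swap occurs, or a tangency other than a swap occurs in $AA^*$. Diagrams with $f\geq5$ contain no theta, so no cancellation comes earlier.

Up to this time the tetrahedron bounds a ball region and its faces are discs. Indeed, tangencies on the $-$ edges do not affect it. A tangency on a $+$ edge which is not a swap and creates no ring needs two disjoint arcs joining the two lifts of that edge. These lifts lie on different upper faces, and two such arcs in one disc face would cross.

By Lemma \ref{lip}, it suffices to show that at least $f$ tangencies remain, where $f$ is the value at this time. This is clear if $f=4$. It is also clear for a tangency other than a swap in $AA^*$, since $m(AA^*)=4$. The internal swaps are the remaining cases.

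\emph{Case A}: The swap gives $\G_1$ or $\G_2$. Both arcs lie in middle faces, so the swap attaches a 1-handle to the tetrahedron, producing a solid torus $R$. Its faces are the upper faces
$$(12\;32\;24\;43\;23\;31),\qquad(21\;41\;13\;34\;14\;42).$$
The cycles of $\varphi_-\varphi_+$ are
\begin{align*}
\G_1:&\quad(12\;34)(21\;43)(23\;31)(14\;42)(41\;13)(32\;24),\\
\G_2:&\quad(12\;32)(43\;23)(21\;41)(34\;14)(13\;31)(24\;42).
\end{align*}
One finds that there is no theta, that no swap of $-$ edges is possible, and that every tangency on $+$ edges which creates no ring is a swap with one arc in each hexagon. The disc of such a swap lies in $R$.

Each hexagon closes up to an annulus in $\partial R$, and the two annuli are glued along two circles of two edges each. Let $\gamma$ be the class of these circles and $\mu$ the meridian, so that $\gamma\cdot\mu=\pm1$. The six pairs among the four edges give six closed curves. The pair created by our swap gives $\mu$, and the others give, up to sign, $\gamma$, $\mu\pm\gamma$ or $\mu\pm2\gamma$. These do not bound in $R$. So the next swap returns to the previous diagram. By Proposition \ref{weak} there are at least $2+4=6$ tangencies in all.

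\emph{Case B}: The swap gives $\G_3$, $\G_4$ or $\G_5$. We must show that at least 4 further tangencies are needed. Since $m=3$, this is clear unless the next event is a cancellation or a swap which lowers $m$. Only $\G_5$ contains a theta, on $p_1,p_2$. It contracts to a skew pair of dumbbells, so a cancellation is excluded.

The cycles of $\varphi_+$ and of $\varphi_-\varphi_+$ are, respectively:
$$\begin{array}{c|l}
\G_3&(12\;13\;34\;41\;23\;31)(24\;43\;32)(21\;42);\\
&(12\;13\;41\;21\;42\;14)(23\;31)(34\;43)(32\;24)\\\hline
\G_4&(42\;41\;13\;34\;21\;14)(12\;23\;31)(24\;32);\\
&(24\;32\;23\;43\;42\;41)(34\;21\;14)(13\;31)\\\hline
\G_5&(41\;43\;32\;24\;13\;34)(12\;23\;31)(14\;21);\\
&(42\;34\;41)(23\;43\;32)(13\;31)(14\;21)
\end{array}$$
The cycles of $\varphi_+\varphi_-$ are the images under $\varphi_+$ of those of $\varphi_-\varphi_+$. In $\G_5$ the lifts $14^\pm,21^\pm$ form a separate component. From the way it was split off, the annulus joins it either to the upper monogon $42^+$ or to the middle face of $42^+$. The possible swaps are therefore among the following, where we underline those which lower $m$:
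$$\begin{array}{c|l}
\G_3&(14,21)^+,\ (14,13)^+,\ (21,13)^+,\ \underline{(23,34)^+},\\
&(21,13)^-,\ (34,42)^-,\ \underline{(43,24)^-}\\\hline
\G_4&(24,43)^+,\ (24,41)^+,\ (43,41)^+,\ (43,23)^+,\ \underline{(12,31)^+},\\
&(31,32)^-,\ (31,41)^-,\ (14,21)^-,\ \underline{(42,21)^-},\ \underline{(32,41)^-}\\\hline
\G_5&(24,41)^+,\ (24,43)^+,\ (13,32)^+,\ (32,34)^+,\ (34,42)^+,\\
&(14,21)^-,\ (31,32)^-,\ (42,41)^-,\ \underline{(42,21)^-}
\end{array}$$
All underlined swaps but one give a diagram with a theta that contracts to a pair of dumbbells. The theta is on $p_2,p_4$ for $\G_3$, on $p_2,p_3$ for $\G_4$, and on $p_1,p_2$ for $\G_5$. Lemma \ref{dumb} then gives 3 more tangencies.

The exception is $(32,41)^-$ in $\G_4$. It gives a diagram with $\tG$ connected and $\kappa=m=2$, whose plans of value 2 begin with $[31:42]$. Suppose two tangencies suffice from here. A swap lowering $m$ would have to join the bar $13\e23$ to one of the loops $12\e14$, $21\e24$. This is impossible, since $14^-$ and $21^-$ are cofacial with neither lift of the bar. So the next event cancels the bottom theta on $p_3,p_4$.

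This cancellation merges upper faces only, and it disconnects $\tG$. So the annulus is now an upper face. The new diagram has a top theta and a bottom dumbbell, with $\kappa=2$. One component of $\tG$ consists of $14^\pm,21^\pm$. Its only upper face is a bigon of every theta in the diagram, and this face is the annulus. So no cancellation is possible. The next tangency must then be a swap leading to $\kappa=1$ and to a diagram containing a theta. Such a swap joins the bottom bar to a bottom loop. But one of its arcs would have to join the two components through a middle or lower face. This contradiction completes the proof.
\end{proof}

\begin{prop}\label{wiggle}
Consider a generic regular homotopy from an immersion with diagram $\G(\iota)$ to an embedding, with no $Q$ event, one birth of triple points, and never more than four triple points. It has at least $f(\iota)-2$ tangencies.
\end{prop}

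\begin{proof}
The first $T$ event is a cancellation. Let $Y$ be the resulting diagram. If $Y$ contains a theta, then $m(Y)=\kappa(Y)$. Since every double curve must be removed, the homotopy has at least $m$ tangencies, where $m$ is computed for the initial diagram.

Otherwise $Y$ is a pair of dumbbells, and we claim that at least 3 tangencies follow. If the birth occurs while the diagram is a pair of dumbbells, this is Lemma \ref{dumb}. If not, some swap leads to a diagram with $\kappa=2$, by Lemma \ref{two}(3). So from any diagram with four triple points, such a homotopy has at least $\min(m,3)$ tangencies.

The claim is trivial for $f\leq3$. For $f=4$, either a swap precedes the first cancellation or $Y$ is a pair of dumbbells, so there are at least 2 tangencies. For $f=5$ we have $m\geq3$. For $f\geq6$ there is no theta. If $f=6$ the first swap leads to $AA^*$, $CD^*$, $BB^*$ or $\G_2$, all of which have $m\geq3$. If $f=7$ it leads to $f=6$.
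\end{proof}

\section{The number of events}\label{num}

We can now prove our main result.

\begin{thm}\label{main}
Every generic eversion of $S^2$ in $\R^3$ has at least 12 events. If it has fewer than 14, then $(n_P,n_T,n_Q)=(5,6,1)$ and at some time there are six triple points. In particular, the least number of events in a generic eversion with never more than four triple points is 14.
\end{thm}

\begin{proof}
Morin's eversion has 14 events and never more than four triple points \cite{MP}, \cite{Su}. By Corollary \ref{five} the number of events is even, and if it is less than 14 then
$$(n_P,n_T,n_Q)\in\{(5,4,1),\ (7,4,1),\ (5,4,3),\ (5,6,1)\}.$$
In the first three cases there are never more than four triple points. We assume the same in the last case, and derive a contradiction in each. Section \ref{qua} applies to every quadruple point. If the signs $\epsilon_i$ at some quadruple point are not all equal, then there are three double curves, and $n_P\geq6$. When $n_Q=1$, let $r$ be the number of rings at the time of the quadruple point.

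\emph{Case A}: $n_T=4$, $n_Q=1$. Both halves of the eversion are monotone when read away from the quadruple point. We show that $n_P\geq8$. By Proposition \ref{mixed} we may assume that the two sides have diagrams $\G(\iota)$ and $\G(\iota^*)$, with $f(\iota)\leq4$. If $r=0$, Proposition \ref{strong} gives $n_P\geq f(\iota)+f(\iota^*)=8$. If $r\geq1$, then (\ref{count}) and Proposition \ref{weak} give
$$n_P\geq(f(\iota)+1)+(f(\iota^*)-2+1)=8.$$

\emph{Case B}: $(5,6,1)$. One half is monotone, say the one starting from $\G(\iota)$. By Proposition \ref{wiggle}, the other half has at least $f(\iota^*)-2$ tangencies, and it has at least one. The monotone half has at least $f(\iota)$ tangencies if $r=0$ or $f(\iota)\leq4$, and at least 5 otherwise. So $n_P\geq6$, a contradiction.

\emph{Case C}: $(5,4,3)$. Let $Q_1,Q_2,Q_3$ be the quadruple points in order. No $T$ event lies between them. Let $u$ be the number of tangencies before $Q_2$. We claim that if $u\leq3$, then $Q_2$ collapses a tetrahedron with the same edges as the one created by $Q_1$, and the diagram just before $Q_2$ has $f\geq5$.

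Let $\G(\iota)$ be the diagram just before $Q_1$. By Proposition \ref{weak}, at least $f(\iota)$ tangencies precede $Q_1$. Just after $Q_1$ we have $\G(\iota^*)$. By Lemma \ref{lip}, when outer swaps have led from it to $\G(\iota')$, at least $8-f(\iota')$ tangencies have occurred. So $f(\iota')\geq5$. An internal swap before $Q_2$ could then only be the third tangency, leading from $DD^*$ to $\G_2$. But neither graph of $\G_2$ is a tetrahedron, so $Q_2$ could not follow. Finally, when $f(\iota')\geq5$ the bottom graph is not a tetrahedron. This proves the claim.

The same holds with time reversed. The values of $f$ on the two sides of $Q_2$ add up to 8, so $u$ and $5-u$ cannot both be at most 3. Reversing time if necessary, $u=1$. This tangency is the first event of the eversion. So there is no event between $Q_1$ and $Q_2$, and $Q_2$ collapses the tetrahedron just created by $Q_1$. The immersions before $Q_1$ and after $Q_2$ are then isotopic, and we may omit both events. This gives an eversion with $(n_P,n_T,n_Q)=(5,4,1)$, contradicting Case A.
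\end{proof}

Since $n_P$ is odd, Case A also shows that each of the three counts in Morin's eversion is optimal in the following sense.

\begin{cor}
Every generic eversion has $n_Q\geq1$ and $n_T\geq4$. If both are equalities then $n_P\geq9$, and this bound is attained.
\end{cor}

\end{document}
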